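\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\jj}{\mathsf{j}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks

\title{\Large Sticky Brownian motions as limits of reflecting Brownian motions:\\ The non-local boundary conditions produced by rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
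We study which sticky Brownian motions with a non-local dynamic boundary condition are limits of ordinary reflecting Brownian motions in rough domains. To the symbol $\Phi$ of the boundary delay we attach an explicit function $\M_\Phi(r)$, which measures the volume that the delay requires within distance $r$ of the boundary. For a smooth bounded domain of $\R^d$ with connected exterior, we prove that a positive multiple of $\Phi$ arises in such a limit if and only if $\Phi$ is a complete Bernstein function and $\M_\Phi(r)\le C(r+r^d)$. Necessity holds for arbitrary open sets. Sufficiency holds with Lipschitz domains and convergence of paths. In particular, the fractional order $\alpha$ can be produced by geometry exactly when $\alpha\le 1/2$, and elastic killing can be added exactly when $d\ge3$. We also answer D'Ovidio's conjecture on trap domains, read as a limit theorem. It fails in $\R^d$, whatever the openings of the modified Koch domain. It holds for every $\alpha\in(0,1]$, and for every complete Bernstein function, for suitable thin domains of $\R^{d+1}$.
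\end{abstract}

\tableofcontents

\section{Introduction}

A reflecting Brownian motion which enters a cavity of its domain comes back after a random delay. A non-local dynamic boundary condition models many such delays by means of a single subordinator. We ask which subordinators can actually be produced by the shape of a Euclidean domain, and we find all of them up to a multiplicative constant in the symbol.

\subsection{A short account of earlier work}

\subsubsection{Non-local boundary value problems (NLBVP) and trap domains.}
D'Ovidio \cite{Dov} considered the heat equation in a smooth domain $\Omega$ with the boundary condition
\begin{align}\label{NLBVP}
\eta D^\alpha_t u=-\sigma\partial_{\bf n}u-cu\quad\text{on }\partial\Omega,
\end{align}
where $D^\alpha_t$ is the Caputo--D\v{z}rba\v{s}jan derivative. He represented its solution through a sticky Brownian motion $\bar X$, and proposed the same model for a general symbol $\Phi$. In the last section of \cite{Dov} he conjectured that $\bar X$ describes reflecting Brownian motion in a nearby trap domain, in the sense of Burdzy, Chen and Marshall \cite{BCM}. He also asked which openings $\mathcal W_\alpha$ of the modified Koch domain correspond to the order $\alpha$. Capitanelli and D'Ovidio \cite{CD} have recently continued the comparison between trap domains and sticky motions.

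\subsubsection{Limits of Neumann problems.}
Effective equations are known for many prescribed geometries. Domains with thin teeth go back to Brizzi and Chalot \cite{BC}, and Arrieta and Dom\'inguez-de-Tena \cite{AD} treat teeth of general shape. Cohn, Iyer, Nolen and Pego \cite{CINP} proved convergence of paths in a comb with a thin spine, where infinite teeth give a derivative of order $1/2$. Sticky points arise in narrow tubes \cite{Spi}. Small rooms with a suitably scaled mass density give boundary conditions depending on the spectral parameter \cite{CK}. Our Lemma \ref{lem:channels} is a homogenization statement of this type.

The problem studied here is the inverse one: to describe the limits of all geometries at once. For stationary problems with arbitrary conductivities, a closure theorem of this kind is due to Camar-Eddine and Seppecher \cite{CS}. In our problem conductivity and density are both equal to one, and only the domain can be chosen. We know of no earlier characterization in this setting.

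\subsubsection{Strings.}
Krein's theory associates a string with every complete Bernstein function \cite{KW,SSV}. It does not say whether the string can be built in the space available around $\Omega$. Our function $\M_\Phi$ is modelled on the mass of the part of the string that a wave reaches in time $r$. The computation of such masses and volumes from boundary data goes back to Krein \cite{Kre} and to Sondhi and Gopinath \cite{SG}, and belongs to Belishev's boundary control method; see \cite{Oks}. Our proofs do not use inverse spectral theorems. They use layers of equal travel time \cite{Gou} and random walk polynomials \cite{KM}.

\subsection{Notations}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^\infty$ boundary. We write $m_\partial$ for the surface measure and $|\cdot|$ for the Lebesgue measure. Functions on $\Omega$ are extended by zero. We use the following objects.
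\begin{itemize}
\item[i)] For an open set $O$, we put $\En^O_\lambda(u,v)=\int_O(\nabla u\cdot\nabla v+\lambda uv)\,dx$ on $H^1(O)$, and $\En^O_\lambda(u)=\En^O_\lambda(u,u)$. The corresponding Neumann resolvent is $R^O_\lambda$. If $O$ is bounded and Lipschitz, this is the resolvent of reflecting Brownian motion on $\bar O$, with generator $\Delta$ \cite{BH}.
\item[ii)] $X^+$ is reflecting Brownian motion on $\bar\Omega$. Its local time $\gamma^+$ has Revuz measure $m_\partial$.
\item[iii)] $H$ is an independent, possibly killed, subordinator with symbol $\Phi$, that is, $\E[e^{-\lambda H_t}]=e^{-t\Phi(\lambda)}$.
\item[iv)] $\bar X=X^+\circ\bar V^{-1}$, where $\bar V_t=t+H\circ\gamma^+_t$ and $\bar V^{-1}_t=\inf\{s:\bar V_s>t\}$. For $f\in L^2(\Omega)$ we put $\bar R_\lambda f(x)=\E_x\int_0^\infty e^{-\lambda t}f(\bar X_t)\,dt$.
\end{itemize}
Condition \eqref{NLBVP} corresponds to $\Phi(\lambda)=(c+\eta\lambda^\alpha)/\sigma$. When $H$ jumps to $+\infty$, our process stays for ever at a boundary point, while that of \cite{Dov} is killed. The two conventions agree in $\Omega$.

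\subsection{Results}

We give the conjecture a precise meaning by asking for a weak form of convergence.

\begin{definition}\label{def:att}
The symbol $\Phi$ is attained by the open sets $\Omega_n\subset\R^d$ if every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$ and
\begin{align}\label{att}
\int g\,R^{\Omega_n}_\lambda f\,dx\longrightarrow\int g\,\bar R_\lambda f\,dx,\qquad f,g\in C_c(\Omega),\quad\lambda>0.
\end{align}
It is attainable on $\Omega$ if such a sequence exists.
\end{definition}

No regularity, periodicity or boundedness is required of the sets $\Omega_n$.

Recall that $\Phi$ is a complete Bernstein function (CBF) if
\begin{align}\label{CBF}
\Phi(\lambda)=b\lambda+\int_{[0,\infty)}\frac{\lambda}{\lambda+k^2}\,\rho(dk),\qquad b\ge0,\quad\rho\ge0,\quad\int\frac{\rho(dk)}{1+k^2}<\infty .
\end{align}
The pair $(b,\rho)$ is unique \cite[Chapter 6]{SSV}. For $r>0$, let $\mathcal G_r$ be the set of functions $G(k)=\int\cos(ks)\,g(ds)$, where $g$ is an even finite signed measure on $[-r,r]$ with $g([-r,r])=1$. Define
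\begin{align}\label{defM}
\I_\Phi(G)=b+\int_{[0,\infty)}\frac{1-G(k)^2}{k^2}\,\rho(dk),\qquad \M_\Phi(r)=\sup_{G\in\mathcal G_r}\I_\Phi(G).
\end{align}
At $k=0$ the integrand is understood as its limit $-G''(0)$. We compare $\M_\Phi$ with the volume available per unit of boundary area,
\begin{align*}
\vv(r)=\frac{|\{x:0<\dist(x,\Omega)\le r\}|}{m_\partial(\partial\Omega)} .
\end{align*}
This function is comparable to $r+r^d$, and $\vv(r)/r\to1$ as $r\to0$.

\medskip
({\bf The criterion}) Every attainable symbol is a CBF. If $\R^d\setminus\bar\Omega$ is connected, there is $\vartheta_\Omega>0$ such that, for every CBF,
\begin{align}\label{criterion}
\M_\Phi\le\vartheta_\Omega\,\vv\quad\Longrightarrow\quad\Phi\text{ is attainable on }\Omega\quad\Longrightarrow\quad\M_\Phi\le\vv .
\end{align}
These are Theorems \ref{thm:nec} and \ref{thm:suff}. Under the first condition we also obtain convergence of paths to $\bar X$.

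\medskip
({\bf NLBVP}) Condition \eqref{NLBVP} is attainable for some $\sigma$ if and only if
\begin{align*}
\alpha\le1/2\qquad\text{and}\qquad(c=0\ \text{ or }\ d\ge3).
\end{align*}
For $\alpha=1/2$ we find the exact range of the coefficients in two cases (Theorem \ref{thm:frac}).

\medskip
({\bf Trap domains}) Domains of bounded volume, and in particular modified Koch domains, attain no fractional order (Remark \ref{rmk:koch}). On the other hand, for every CBF the process $\bar X$ is the limit in law of reflecting Brownian motions in domains of $\R^{d+1}$ which shrink to $\bar\Omega\times\{0\}$ (Theorem \ref{thm:film}).

\medskip
The second implication in \eqref{criterion} comes from the finite speed of propagation for the wave equation in $\Omega_n$. For the first one, we turn $\Phi$ into a channel whose volume is controlled by $\M_\Phi$. This channel may be far too wide in places. We therefore split it into many copies and compress them by different factors, so that their wide parts lie at different distances from $\Omega$.

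\section{Preliminaries}

\subsection{The process $\bar X$}

The clock $\bar V$ is strictly increasing as long as it is finite, so $\bar V^{-1}$ and $\bar X$ are continuous. Since $X^+$ spends zero Lebesgue time on the boundary,
\begin{align}\label{const}
\bar X\text{ is constant on every time interval during which it stays in }\partial\Omega .
\end{align}
On each excursion interval of $X^+$ in $\Omega$, the difference $\bar V_s-s$ is constant. Integrals over $\{t:\bar X_t\in\Omega\}$ can thus be computed by the substitution $t=\bar V_s$, $dt=ds$. Averaging over $H$ gives
\begin{align*}
\bar R_\lambda f(x)=\E_x\int_0^\infty e^{-\lambda s-\Phi(\lambda)\gamma^+_s}f(X^+_s)\,ds .
\end{align*}
By the Feynman--Kac formula \cite[Section 6.1]{FOT}, $u=\bar R_\lambda f$ is the unique element of $H^1(\Omega)$ such that
\begin{align}\label{form}
\bar\En_\lambda(u,v):=\En^\Omega_\lambda(u,v)+\Phi(\lambda)\int_{\partial\Omega}uv\,dm_\partial=\int_\Omega fv\,dx,\qquad v\in H^1(\Omega).
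\end{align}
The same substitution, the independence of the increments of $H$ and the Markov property of $X^+$ give, for $f_i\in C_c(\Omega)$ and $t_0=0$,
\begin{align}\label{multi}
\int_{0<t_1<\dots<t_m}e^{-\sum\lambda_i(t_i-t_{i-1})}\,\E_x\prod_{i=1}^mf_i(\bar X_{t_i})\,dt=\bar R_{\lambda_1}\big(f_1\bar R_{\lambda_2}(f_2\cdots\bar R_{\lambda_m}f_m)\big)(x).
\end{align}

\subsection{The function $\M_\Phi$}

The map $\Phi\mapsto\M_\Phi(r)$ is subadditive and positively homogeneous. The choice $G=1$ shows that $\M_\Phi\ge b$. Convergence of symbols always means pointwise convergence on $(0,\infty)$. By concavity it can be tested on rational $\lambda$, so diagonal arguments are available.

\begin{lemma}\label{lem:closed}
If CBFs $\Phi_n$ converge to a finite function $\Phi$, then $\Phi$ is a CBF and $\M_\Phi(r)\le\liminf_n\M_{\Phi_n}(r')$ for $r<r'$.
\end{lemma}
\begin{proof}
Associate with \eqref{CBF} the measure $\tilde\rho=(1+k^2)^{-1}\rho+b\delta_\infty$ on the compact space $[0,\infty]$. Its mass is $\Phi(1)$, and $\Phi(\lambda)=\int\lambda(1+k^2)(\lambda+k^2)^{-1}d\tilde\rho$. By compactness and uniqueness of the representation, the limit $\Phi$ is a CBF and $\tilde\rho_n\to\tilde\rho$ weakly.

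For $G\in\mathcal G_r$ put $G_\delta(k)=G(k)\sin(\delta k)/(\delta k)$, so that $G_\delta\in\mathcal G_{r+\delta}$. The function $(1-G_\delta^2)(1+k^2)/k^2$ is continuous on $[0,\infty]$, with value $1$ at infinity. Hence $\I_{\Phi_n}(G_\delta)\to\I_\Phi(G_\delta)$. Finally, $|1-G_\delta^2|\le C\min(1,k^2)$ for $\delta\le1$, so $\I_\Phi(G_\delta)\to\I_\Phi(G)$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $\Phi(\lambda)=c+\eta\lambda^\alpha$ with $c\ge0$, $\eta>0$ and $\alpha\in(0,1)$.
\begin{itemize}
\item[i)] If $\alpha=1/2$, then $\M_\Phi(r)=\eta^{-1}\int_0^r(\eta+cs)^2ds$.
\item[ii)] $C_\alpha^{-1}\eta\, r^{2-2\alpha}\le\M_\Phi(r)\le C_\alpha\big(\eta\, r^{2-2\alpha}+c^2\eta^{-1}r^{2+2\alpha}\big)$.
\item[iii)] If $c>0$, then $\M_\Phi(r)/r^2\to\infty$ as $r\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Here $b=0$ and $\rho=c\delta_0+\eta\rho_\alpha$, with $\rho_\alpha(dk)=\frac2\pi\sin(\pi\alpha)k^{2\alpha-1}dk$. Write $W=1-G$, so that $1-G^2=2W-W^2$.

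\textit{i)} Put $p(s)=g(\{t:|t|>s\})$. Then $W(k)=k\int_0^rp(s)\sin(ks)\,ds$ and $W''(0)=\int_0^r2sp(s)\,ds$. Plancherel's identity and $\frac2\pi\int_0^\infty(1-\cos kt)k^{-2}dk=|t|$ give
\begin{align*}
\I_\Phi(G)=\int_0^r\big(2(\eta+cs)p(s)-\eta p(s)^2\big)\,ds .
\end{align*}
The maximum is reached at $p(s)=1+cs/\eta$. This choice is allowed, since $g$ may have atoms at $0$ and $\pm r$.

\textit{ii), iii)} By scaling,
\begin{align}\label{scal}
\M_\Phi(r)=\sup_{G\in\mathcal G_1}\Big\{cr^2W''(0)+\eta r^{2-2\alpha}\int(2W-W^2)k^{-2}\,d\rho_\alpha\Big\}.
\end{align}
Take $W=L(1-\cos k)$. The value $L=1$ gives the lower bound in \textit{ii)}. A general $L$ gives $\liminf_{r\to\infty}\M_\Phi(r)/r^2\ge cL$, which proves \textit{iii)}.

For the upper bound put $N^2=\int W^2k^{-2}d\rho_\alpha$. The function $W$ is the Fourier transform of $\delta_0-g$, and $k^{2\alpha-3}\ge(1+k^2)^{-3/2}$. Thus $\|\delta_0-g\|_{H^{-3/2}(\R)}\le CN$. Test this measure against $s^2\cos(ks)$ times a fixed cutoff equal to $1$ on $[-1,1]$. We obtain $|W''(k)|\le CN$, and hence $|W(k)|\le CNk^2$, for $0\le k\le1$. Together with the Cauchy--Schwarz inequality on $[1,\infty)$, this gives $\int|W|k^{-2}d\rho_\alpha\le CN$. The expression in \eqref{scal} is therefore at most $C(cr^2+\eta r^{2-2\alpha})N-\eta r^{2-2\alpha}N^2$. It remains to maximize over $N$.
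\end{proof}

\subsection{The symbol of a profile}

For functions $\kappa,\theta$ on $[0,\ell]$, bounded above and below by positive constants, put
\begin{align*}
\Phi[\kappa,\theta](\lambda)=\min\Big\{\int_0^\ell(\kappa u'^2+\lambda\theta u^2)\,dy:\ u\in H^1(0,\ell),\ u(0)=1\Big\},\qquad\Phi[a]=\Phi[a,a].
\end{align*}
We call $a$ a profile, and think of it as the cross-section of a closed channel. The minimizer satisfies $0\le u\le1$. Together with its flux $I=-\kappa u'$, it is the unique solution of
\begin{align}\label{system}
u(y)=1-\int_0^y\frac I\kappa,\qquad I(y)=\lambda\int_y^\ell\theta u,
\end{align}
and $\Phi[\kappa,\theta](\lambda)=I(0)$.

\begin{lemma}\label{lem:compress}
The following hold.
\begin{itemize}
\item[i)] If the primitives of $1/\kappa_n$ and $\theta_n$ converge uniformly on $[0,\ell]$ to those of $1/\kappa$ and $\theta$, then $\Phi[\kappa_n,\theta_n]\to\Phi[\kappa,\theta]$.
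\item[ii)] Let $A$ be a positive step function on $[0,\ell]$, and let $t\ge1$. Then $\Phi[A]$ is a limit of symbols $\Phi[a]$, where $a$ is smooth on $[0,\ell/t]$ and $0<a(y)\le tA(ty)$.
\end{itemize}
\end{lemma}
\begin{proof}
\textit{i)} By \eqref{system}, the functions $I_n$, and then the functions $u_n$, are bounded and equicontinuous. Every uniform limit solves \eqref{system}.

\textit{ii)} A change of variable gives $\Phi[A]=\Phi[t^{-2}\theta,\theta]$ with $\theta(y)=tA(ty)$. Divide each interval on which $\theta$ is constant into $n$ equal parts. On the first $n$-th of each part put $a_n=\theta/(1+n(t^2-1))$, and elsewhere put $a_n=\theta$. Then $a_n\le\theta$ and $a_n\to\theta$ in $L^1$, while the mean of $1/a_n$ over each part is $t^2/\theta$. By \textit{i)}, $\Phi[a_n]\to\Phi[A]$. Finally, approximate $a_n$ almost everywhere by smooth functions lying between $\min a_n$ and $a_n$, and use \textit{i)} again.
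\end{proof}

\section{Main results on arbitrary domains: the necessary condition}

For an open set $O\subset\R^d$ and a non-empty compact set $K\subset O$, define
\begin{align*}
\Psi_{O,K}(\lambda)=\min\{\En^O_\lambda(w):\ w\in H^1(O),\ w=1\text{ a.e. on }K\}.
\end{align*}

\begin{lemma}\label{lem:wave}
The function $\Psi=\Psi_{O,K}$ is a CBF, and $\M_\Psi(r)\le|\{x\in\R^d:\dist(x,K)\le r\}|$.
\end{lemma}
\begin{proof}
Suppose first that $|O|<\infty$. Let $L\ge0$ be the self-adjoint operator on $L^2(O\setminus K)$ associated with the Dirichlet integral on $\mathcal H=\{u\in H^1(O):u=0\text{ a.e. on }K\}$. Let $v$ be the spectral measure of $\sqrt L$ at the constant function $1$. Writing $w=1-u$ with $u\in\mathcal H$, we find
\begin{align*}
\Psi(\lambda)=\lambda|O|-\lambda^2\langle(\lambda+L)^{-1}1,1\rangle=\lambda|K|+\int\frac{\lambda k^2}{\lambda+k^2}\,v(dk).
\end{align*}
So $\Psi$ is a CBF with $b=|K|$ and $\rho=k^2v$, and
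\begin{align}\label{IPsi}
\I_\Psi(G)=|O|-\|G(\sqrt L)1\|^2,\qquad G(\sqrt L)=\int\cos(t\sqrt L)\,g(dt).
\end{align}

Let $\varrho=\dist(\cdot,K)$. Take $\phi\in C_c^\infty(O)$ supported in $\{\varrho\ge R\}$, where $R>r$, and put $u(t)=\cos(t\sqrt L)\phi$. This is a smooth function of $t$ with values in $\mathcal H$. For $\beta>0$ let
\begin{align*}
E(t)=\int_Oe^{-\beta(\varrho+t)}(u_t^2+|\nabla u|^2)\,dx .
\end{align*}
Testing $u_{tt}+Lu=0$ against $e^{-\beta(\varrho+t)}u_t\in\mathcal H$ gives
\begin{align*}
E'(t)=-\beta E(t)+2\beta\int_Oe^{-\beta(\varrho+t)}u_t\,\nabla\varrho\cdot\nabla u\,dx\le0 .
\end{align*}
Hence $E(t)\le Ce^{-\beta R}$ for $t\ge0$. Letting $\beta\to\infty$, we see that $u_t$, and therefore $u$, vanishes where $\varrho+t<R$.

Let $\chi=\min\{1,\varrho/(R-r)\}$, which belongs to $\mathcal H$. For $0\le t\le r$ we have $\langle u,1\rangle=\langle u,\chi\rangle$. The second derivative of this quantity is $-\int\nabla u\cdot\nabla\chi=0$. Since $u_t(0)=0$, it follows that $\langle u(t),1\rangle=\langle\phi,1\rangle$. As $\phi$ and $R$ are arbitrary, $\cos(t\sqrt L)1=1$ on $O\cap\{\varrho>r\}$ for $|t|\le r$. Thus $G(\sqrt L)1=1$ on this set for every $G\in\mathcal G_r$, and \eqref{IPsi} gives $\I_\Psi(G)\le|O\cap\{\varrho\le r\}|$.

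If $|O|=\infty$, intersect $O$ with balls $B_n$ increasing to $\R^d$. The functions $\Psi_{O\cap B_n,K}$ increase to $\Psi_{O,K}$, by weak compactness of the minimizers. Lemma \ref{lem:closed} completes the proof.
\end{proof}

\begin{theorem}\label{thm:nec}
Suppose that $\Phi$ is attained on $\Omega$ by the open sets $\Omega_n\subset\R^d$. Then $\Phi$ is a complete Bernstein function and
\begin{align}\label{nec}
\M_\Phi(r)\le\vv(r),\qquad r>0 .
\end{align}
Moreover,
\begin{align}\label{vol}
|\Omega|+m_\partial(\partial\Omega)\,\frac{\Phi(\lambda)}\lambda\le\liminf_n|\Omega_n|,\qquad\lambda>0 .
\end{align}
\end{theorem}
\begin{proof}
For small $\delta>0$ let $K=K_\delta=\{x\in\Omega:\dist(x,\partial\Omega)\ge\delta\}$. We first show that
\begin{align}\label{capconv}
\Psi_{\Omega_n,K}(\lambda)\longrightarrow\bar\Psi_\delta(\lambda):=\min\{\bar\En_\lambda(w):\ w\in H^1(\Omega),\ w=1\text{ on }K\}.
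\end{align}
Fix $\lambda$, and fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K$. Let $w_n$ be the minimizer in $\Omega_n$. Its energy is at most that of $\zeta$, and $\Delta w_n=\lambda w_n$ outside $K$. Every subsequence therefore has a further subsequence converging to some $w\in H^1(\Omega)$, weakly in $H^1_{\rm loc}(\Omega)$ and in $C^\infty_{\rm loc}(\Omega\setminus K)$. Clearly $w=1$ on $K$.

Put $f_n=2\nabla\zeta\cdot\nabla w_n+w_n\Delta\zeta$. For $v\in H^1(\Omega_n)$, integration by parts gives
\begin{align}\label{comm}
\En^{\Omega_n}_\lambda((1-\zeta)w_n,v)=\En^{\Omega_n}_\lambda(w_n,(1-\zeta)v)+\int f_nv\,dx .
\end{align}
The first term on the right vanishes by minimality, so $(1-\zeta)w_n=R^{\Omega_n}_\lambda f_n$. The functions $f_n$ are supported in a fixed compact subset of $\Omega$ and converge uniformly to $f=2\nabla\zeta\cdot\nabla w+w\Delta\zeta$. From \eqref{att} and $\|R^{\Omega_n}_\lambda\|\le1/\lambda$ we get $(1-\zeta)w=\bar R_\lambda f$.

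By \eqref{form} and the analogue of \eqref{comm} for $\bar\En_\lambda$, we have $\bar\En_\lambda(w,(1-\zeta)v)=0$ for all $v\in H^1(\Omega)$. If $v=0$ on $K$, we also have $\bar\En_\lambda(w,\zeta v)=\lim\En^{\Omega_n}_\lambda(w_n,\zeta v)=0$. Thus $w$ is the minimizer in \eqref{capconv}, and
\begin{align*}
\Psi_{\Omega_n,K}(\lambda)=\En^{\Omega_n}_\lambda(w_n,\zeta)\longrightarrow\bar\En_\lambda(w,\zeta)=\bar\Psi_\delta(\lambda).
\end{align*}
This proves \eqref{capconv}.

Now $\bar\Psi_\delta(\lambda)\le\bar\En_\lambda(1)$, so the minimizers converge weakly to $1$ in $H^1(\Omega)$ as $\delta\to0$. By lower semicontinuity,
\begin{align*}
\bar\Psi_\delta(\lambda)\longrightarrow\bar\Psi(\lambda):=\bar\En_\lambda(1)=|\Omega|\lambda+m_\partial(\partial\Omega)\Phi(\lambda).
\end{align*}
Lemma \ref{lem:wave} and two applications of Lemma \ref{lem:closed} show that $\bar\Psi$ is a CBF with $\M_{\bar\Psi}(r)\le|\{\dist(\cdot,\Omega)\le r\}|$. Its coefficient $b=\lim_{\lambda\to\infty}\bar\Psi(\lambda)/\lambda$ is at least $|\Omega|$. Hence $\Phi$ is a CBF and $\M_{\bar\Psi}=|\Omega|+m_\partial(\partial\Omega)\M_\Phi$. This gives \eqref{nec}. Inequality \eqref{vol} follows from $\Psi_{\Omega_n,K}(\lambda)\le\lambda|\Omega_n|$.
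\end{proof}

\begin{remark}\label{rmk:koch}
(Koch domains) By \eqref{vol}, domains with $|\Omega_n\setminus\Omega|\to0$ attain only $\Phi=0$. Domains of bounded volume attain only symbols with $\E[H_1]<\infty$. All modified Koch domains lie in one snowflake. Hence no choice of openings, even one depending on $n$, attains an order $\alpha\in(0,1)$.
\end{remark}

\begin{remark}
(Exponential holding times) Condition \eqref{nec} is more than a restriction on the growth of $\Phi$. Let $\Phi(\lambda)=\varepsilon\lambda/(\lambda+1)$, so that $H$ is a compound Poisson process with exponential jumps. Every $\mathcal G_r$ contains a function vanishing at $k=1$, so $\M_\Phi\equiv\varepsilon$. This bounded symbol is not attainable for any $\varepsilon>0$. The same is true of the Wentzell symbol $\varepsilon\lambda$, for which $\M_\Phi\equiv\varepsilon$, and of the Robin symbol $\varepsilon$, for which $\M_\Phi\equiv\infty$.
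\end{remark}

\section{The domains $\Omega_n$}

\subsection{The profile associated with a symbol}

\begin{lemma}\label{lem:profile}
Let $\Phi$ be a CBF with $b=0$ and $\rho(dk)\ge\varepsilon\,dk$ for some $\varepsilon>0$. For every $h>0$ there is a positive function $A^h$ on $[0,\infty)$, constant on each interval $[jh,(j+1)h)$, such that
\begin{align*}
\int_0^{nh}A^h\,ds\le\M_\Phi(nh)\quad(n\ge1),\qquad\lim_{h\to0}\lim_{n\to\infty}\Phi\big[A^h|_{[0,nh]}\big]=\Phi .
\end{align*}
\end{lemma}
\begin{proof}
Take the image of $k^{-2}\sin^2(hk)\,\rho(dk)$ under $k\mapsto\cos(hk)$, and average it with its reflection about $0$. We obtain a finite even measure $\nu$ with support $[-1,1]$. Let $P_j$ be its orthogonal polynomials. Their zeros lie in $(-1,1)$, so we can normalize them by $P_j(1)=1$. Then $P_j$ has positive leading coefficient and the parity of $j$. The three-term recurrence reads
\begin{align}\label{rec}
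xP_j=p_jP_{j+1}+q_jP_{j-1},\qquad p_j>0,\quad p_j+q_j=1,\quad q_0=0 .
\end{align}
Computing $\int xP_jP_{j+1}\,d\nu$ in two ways gives $p_j\|P_{j+1}\|^2=q_{j+1}\|P_j\|^2$, with norms in $L^2(\nu)$. Let $A^h$ take on $[jh,(j+1)h)$ the value $A_j=\|P_j\|^2/(hp_j)$. Then
\begin{align}\label{balance}
hA_0=\nu([-1,1]),\qquad p_jA_j=q_jA_{j-1}\quad(j\ge1).
\end{align}

({\it The volume}) We have
\begin{align*}
\frac{P_j^2-P_{j+1}^2}{1-x^2}=P_j\,\frac{P_j-xP_{j+1}}{1-x^2}+P_{j+1}\,\frac{xP_j-P_{j+1}}{1-x^2}.
\end{align*}
Both fractions on the right are polynomials, since their numerators vanish at $\pm1$. The first is $P_j/p_j$ plus terms of degree less than $j$. The second has degree less than $j$. By orthogonality, the integral of the left side against $\nu$ is $hA_j$. Summing over $j<n$,
\begin{align*}
\int_0^{nh}A^h\,ds=\int\frac{1-P_n(x)^2}{1-x^2}\,\nu(dx)=\int\frac{1-P_n(\cos hk)^2}{k^2}\,\rho(dk).
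\end{align*}
The function $k\mapsto P_n(\cos hk)$ belongs to $\mathcal G_{nh}$. This proves the first assertion.

({\it The symbol}) Put $z=\cosh(h\sqrt\lambda)$ and $S=\sinh(h\sqrt\lambda)$. Let $u,I$ solve \eqref{system} for the profile $A^h|_{[0,nh]}$, and write $I_j=I(jh)$. On each step $I''=\lambda I$, so
\begin{align*}
I'(jh+)=\sqrt\lambda\,(I_{j+1}-zI_j)/S,\qquad I'(jh-)=\sqrt\lambda\,(zI_j-I_{j-1})/S .
\end{align*}
The function $I'/A^h=-\lambda u$ is continuous, and $u(0)=1$. Using \eqref{balance}, we get
\begin{align*}
zI_0-I_1=\sqrt\lambda\,SA_0,\qquad zI_j=p_jI_{j+1}+q_jI_{j-1}\quad(0<j<n),\qquad I_n=0 .
\end{align*}
Let $\mathsf P$ be the stochastic matrix defined by \eqref{rec}, and let $\mathsf P_n$ be its restriction to $\{0,\dots,n-1\}$. Since $z>1$, we have $I_0=\sqrt\lambda\,SA_0\sum_{m\ge0}z^{-m-1}(\mathsf P_n^m)_{00}$. As $n\to\infty$, the entry $(\mathsf P_n^m)_{00}$ increases to $(\mathsf P^m)_{00}$. Integrating the identity $x^m=\sum_j(\mathsf P^m)_{0j}P_j(x)$ gives $hA_0(\mathsf P^m)_{00}=\int x^md\nu$. Since $\nu$ is even,
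\begin{align*}
\lim_{n\to\infty}I_0=\frac{\sqrt\lambda\,S}h\int\frac{\nu(dx)}{z-x}=\frac{\sqrt\lambda\,Sz}h\int\frac{\sin^2(hk)}{k^2\,(S^2+\sin^2(hk))}\,\rho(dk).
\end{align*}
We have $\sin^2(hk)\le h^2k^2$ and $S^2\ge h^2\lambda$. So the last integrand is at most $(\lambda+k^2)^{-1}$, and it tends to this bound as $h\to0$. The factor in front tends to $\lambda$. Dominated convergence gives the second assertion.
\end{proof}

\subsection{The packing of the profiles}

Let $\jj(y)=j_0(1+j_1y)^{d-1}$, with $j_0>0$ and $j_1\ge0$. Consider finitely many smooth positive profiles $a_i$ on intervals $[0,\ell_i]$, extended by zero. We call the family \emph{admissible} if
\begin{align*}
\sup_{y\ge0}\ \frac1{\jj(y)}\sum_ia_i(y)<1 .
\end{align*}
Let $\mathcal C(\jj)$ be the set of limits of sums $\sum_i\Phi[a_i]$ over admissible families. It is closed under limits. Since $\Phi[ta]=t\Phi[a]$, families with $\sum_ia_i\le\jj$ also give elements of $\mathcal C(\jj)$.

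\begin{lemma}\label{lem:pack}
If $\Phi$ is a CBF and $\M_\Phi(r)\le(r/e)\,\jj(r/e)$ for all $r>0$, then $\Phi\in\mathcal C(\jj)$.
\end{lemma}
\begin{proof}
Letting $r\to0$ gives $b=0$. It is enough to treat $(1-3\varepsilon)\Phi+\varepsilon e^{-1}j_0\sqrt\lambda$ for small $\varepsilon>0$. By Lemma \ref{lem:power}\,\textit{i)} and subadditivity, we may thus assume that Lemma \ref{lem:profile} applies and that $\M_\Phi(r)\le(1-2\varepsilon)(r/e)\jj(r/e)$. The primitive of $A^h$ is linear between consecutive multiples of $h$. Therefore, if $h$ is small,
\begin{align}\label{prim}
\int_0^rA^h\,ds\le(1-2\varepsilon)\,\frac re\,\jj\Big(\frac{r+h}e\Big)\le(1-\varepsilon)\,\frac re\,\jj\Big(\frac re\Big),\qquad r>0 .
\end{align}
Fix such an $h$ and any $n$. Let $A$ be $A^h|_{[0,nh]}$, extended by zero. By Lemma \ref{lem:profile}, it suffices to prove that $\Phi[A]\in\mathcal C(\jj)$.

For $i=1,\dots,N$, apply Lemma \ref{lem:compress}\,\textit{ii)} to $A/N$ with $t=e^{i/N}$. It shows that $\Phi[A]$ is a limit of sums $\sum_{i=1}^N\Phi[a_i]$ with
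\begin{align*}
\sum_{i=1}^Na_i(y)\le\frac1N\sum_{i=1}^Ne^{i/N}A(e^{i/N}y).
\end{align*}
The total variation of $s\mapsto e^sA(e^sy)$ on $[0,1]$ is bounded uniformly in $y$. So, as $N\to\infty$, the right side converges uniformly in $y>0$ to
\begin{align*}
\int_0^1e^sA(e^sy)\,ds=\frac1y\int_y^{ey}A(s)\,ds\le(1-\varepsilon)\,\jj(y),
\end{align*}
where we used \eqref{prim}. The families are therefore admissible for large $N$.
\end{proof}

\subsection{The exterior coordinates}

Our channels follow the gradient lines of a function $U$. For a general domain we use the Green lines of Brelot and Choquet \cite{BrCh}.

\begin{lemma}\label{lem:lines}
Suppose that $\R^d\setminus\bar\Omega$ is connected. There are a smooth function $U$ on $\R^d\setminus\Omega$, with $U=0$ and $\partial_{\bf n}U>0$ on $\partial\Omega$, and an open set $\Sigma\subset\partial\Omega$ of full measure, with the following properties. The unit speed gradient line $y\mapsto F(x,y)$ of $U$ issued from $x\in\Sigma$ exists for all $y\ge0$. The map $F$ is smooth and injective. Its Jacobian $J$ with respect to $m_\partial(dx)\,dy$ satisfies $J(x,0)=1$ and
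\begin{align*}
J(x,y)\ge\jj(y):=j_0(1+y)^{d-1}
\end{align*}
for some $j_0>0$. If $\Omega$ is convex, the same statement holds with $\jj=1$. If $\Omega$ is a ball of radius $R$, it holds with $\jj(y)=(1+y/R)^{d-1}$.
\end{lemma}
\begin{proof}
For the last two assertions take $U=\dist(\cdot,\Omega)$. Then $J=\prod_i(1+yk_i(x))$, where the $k_i\ge0$ are the principal curvatures.

In general, let $U$ be one minus the equilibrium potential of $\bar\Omega$ if $d\ge3$, and the exterior Green function with pole at infinity if $d=2$. Hopf's lemma gives $\partial_{\bf n}U>0$. At infinity, $\nabla U(z)=C_0z|z|^{-d}+O(|z|^{-d})$ with $C_0>0$. Choose $R$ so large that $\nabla U\cdot z\ge\frac12|\nabla U||z|>0$ for $|z|\ge R$.

The flow $\varphi_t$ of $\nabla U$ exists for all $t\ge0$. It preserves volume, because $U$ is harmonic. Since $U$ increases along trajectories, the map $(x,t)\mapsto\varphi_t(x)$ is injective on $\partial\Omega\times[0,\infty)$. Its Jacobian is $|\nabla U(x)|$. Let $\Sigma$ be the open set of those $x$ whose trajectory reaches $\{|z|>R\}$. The other trajectories sweep out a finite volume in infinite time, so $m_\partial(\partial\Omega\setminus\Sigma)=0$. Trajectories from $\Sigma$ go to infinity. Passing to arclength, we obtain
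\begin{align*}
J(x,y)=\frac{|\nabla U(x)|}{|\nabla U(F(x,y))|}\ge C^{-1}(1+|F(x,y)|)^{d-1}.
\end{align*}

It remains to prove that $y\le C+2|F(x,y)|$. Outside the ball of radius $R$ we have $\partial_y|F|\ge1/2$. Inside it we use {\L}ojasiewicz's inequality \cite{Loj}: near a critical point $z_0$ of a real analytic function, $|\nabla U|\ge C^{-1}|U-U(z_0)|^\tau$ for some $\tau<1$. The critical set is a compact subset of the open exterior. Hence, for $|z|\le R$,
\begin{align*}
|\nabla U|^{-1}\le C\Big(1+\sum_l|U-u_l|^{-\tau_l}\Big)
\end{align*}
with finitely many values $u_l$ and exponents $\tau_l<1$. The length $\int|\nabla U|^{-1}dU$ of the part of a trajectory inside the ball is thus bounded uniformly in $x$.
\end{proof}

\subsection{The channels and their resolvents}\label{sec:channels}

Fix $U,F,\jj$ as in Lemma \ref{lem:lines}, and an admissible family $a_1,\dots,a_N$ with $\ell_1\ge\dots\ge\ell_N$. Choose $\delta>0$ with $(N+1)\delta+\sup_y\sum_ia_i/\jj<1$.

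We use local coordinates on $\partial\Omega$ in which $m_\partial$ is the Lebesgue measure. They are obtained from any chart by integrating the area density in the first variable. Let $Q=x_Q+[0,\epsilon]^{d-1}$ be a coordinate cube contained in $\Sigma$. For $\xi\in(0,1)^{d-1}$ and $0\le y<\ell_i$, put
\begin{align*}
\Xi_{Q,i}(\xi,y)=F\bigg(x_Q+\epsilon\Big(i\delta+\frac{\sum_{l<i}a_l(y)+\xi_1a_i(y)}{J(x_Q,y)},\ \xi_2,\dots,\xi_{d-1}\Big),\ y\bigg).
\end{align*}
The image of this smooth map is a \emph{channel}. Its part with $y=0$ is its \emph{mouth}, of area $\epsilon^{d-1}a_i(0)$. For $Q$ in a fixed compact part of a chart in $\Sigma$, we have uniformly
\begin{align}\label{geom}
|\partial_y\Xi_{Q,i}|=1+O(\epsilon),\qquad|\det D\Xi_{Q,i}|=\epsilon^{d-1}a_i(y)(1+O(\epsilon)).
\end{align}
For a point $z=F(x,y)$ of the channel, define $\tilde y(z)$ by $U(F(x_Q,\tilde y))=U(z)$. Then $\tilde y=0$ on the mouth, and
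\begin{align}\label{level}
\tilde y=y+O(\epsilon),\qquad|\nabla\tilde y|=\frac{|\nabla U(z)|}{|\nabla U(F(x_Q,\tilde y))|}=1+O(\epsilon).
\end{align}

A \emph{channel domain} is the union of $\Omega$ and of the channels over finitely many disjoint closed cubes. Its \emph{mesh} is the largest diameter of these cubes. The channels have disjoint closures and meet $\partial\Omega$ transversally, so a channel domain is bounded and Lipschitz. We define a map $\pi$ from its closure to $\R^d$ by
\begin{align}\label{pi}
\pi(z)=z\ \text{ on }\bar\Omega,\qquad\pi(F(x,y))=x_Q+(x-x_Q)\Big(1-\frac y{\diam Q}\Big)_+\ \text{ over }Q .
\end{align}
In this formula $x$ and $x_Q$ are points of $\R^d$. For small mesh, $|\nabla\pi|$ is bounded by a constant depending only on $\Omega$ and $U$. Moreover, $\nabla\pi$ vanishes outside the set $\mathcal S$ formed by $\bar\Omega$ and the parts $y\le\diam Q$ of the channels. The volume of $\mathcal S\setminus\Omega$ is at most a constant times the mesh.

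\begin{lemma}\label{lem:channels}
For every $\Phi\in\mathcal C(\jj)$ there are channel domains $\Omega_n$, with mesh tending to zero, such that
\begin{align}\label{strong}
R^{\Omega_n}_\lambda f\to\bar R_\lambda f\quad\text{in }L^2(\Omega),\qquad f\in L^2(\Omega),\quad\lambda>0,
\end{align}
where $\bar R_\lambda$ is given by \eqref{form}.
\end{lemma}
\begin{proof}
Resolvents are uniformly bounded and equicontinuous in $\lambda$ on compact subsets of $(0,\infty)$. So it suffices to check \eqref{strong} for countably many pairs $(\lambda,f)$. Also, $\bar R_\lambda$ depends continuously on $\Phi(\lambda)$. By a diagonal argument we may assume that $\Phi=\sum_i\Phi[a_i]$ for an admissible family.

For each $n$, choose finitely many disjoint compact coordinate boxes in $\Sigma$ which cover all but $1/n$ of its area. Fill them, up to a further area $1/n$, with disjoint cubes of side $\epsilon_n$. Take $\epsilon_n$ so small that the mesh and the errors in \eqref{geom} and \eqref{level} are at most $1/n$. This defines $\Omega_n$.

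({\it Lower bound}) Let $w_n\in H^1(\Omega_n)$, with $w_n\to w$ weakly in $H^1(\Omega)$. Apply the definition of $\Phi[a_i]$ to $y\mapsto w_n(\Xi_{Q,i}(\xi,y))$ and integrate in $\xi$. By \eqref{geom}, the total energy in the channels of type $i$ is at least
\begin{align*}
(1-o(1))\,\Phi[a_i](\lambda)\int_{\partial\Omega}w_n^2\,\omega_{n,i}\,dm_\partial ,
\end{align*}
where $\omega_{n,i}$ equals $1/a_i(0)$ on their mouths and $0$ elsewhere. This function has mean one on each cube, so $\omega_{n,i}\to1$ weakly$^*$ in $L^\infty(\partial\Omega)$. The traces of $w_n$ converge strongly in $L^2(\partial\Omega)$. Hence $\liminf\En^{\Omega_n}_\lambda(w_n)\ge\bar\En_\lambda(w)$.

({\it Upper bound}) Let $w\in C^\infty(\R^d)$. Let $u_i$ be the minimizer for $\Phi[a_i](\lambda)$, extended smoothly beyond $\ell_i$. Put $w_n=w$ in $\Omega$, and $w_n=(w\circ\pi)\,u_i(\tilde y)$ in the channels of type $i$. The values agree on the mouths, so $w_n\in H^1(\Omega_n)$. The gradients are uniformly bounded, so the energy in $\mathcal S\setminus\Omega$ tends to zero. In the rest of a channel, $w\circ\pi=w(x_Q)$. By \eqref{geom} and \eqref{level},
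\begin{align*}
\En^{\Omega_n}_\lambda(w_n)=\En^\Omega_\lambda(w)+\sum_i\Phi[a_i](\lambda)\sum_Q\epsilon_n^{d-1}w(x_Q)^2+o(1)\longrightarrow\bar\En_\lambda(w).
\end{align*}

Now $R^{\Omega_n}_\lambda f$ minimizes $\En^{\Omega_n}_\lambda(u)-2\int_\Omega fu$, and is bounded in $H^1(\Omega)$. By the two bounds and the density of smooth functions, every weak limit minimizes $\bar\En_\lambda(u)-2\int_\Omega fu$. It therefore equals $\bar R_\lambda f$. Rellich's theorem gives \eqref{strong}.
\end{proof}

\section{The processes $X^n$}

From now on, $\mu$ is a probability measure on $\Omega$ with bounded density.

\begin{lemma}\label{lem:paths}
Let $\Omega_n$ be channel domains with mesh tending to zero, for which \eqref{strong} holds. Let $\pi_n$ be the maps \eqref{pi}, and let $X^n$ be reflecting Brownian motion on $\bar\Omega_n$ with initial law $\mu$. Then $Y^n=\pi_n(X^n)$ converges in law in $C([0,\infty),\R^d)$ to $\bar X$ with initial law $\mu$.
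\end{lemma}
\begin{proof}
({\it Tightness}) Let $m_n$ be the Lebesgue measure on $\Omega_n$, and let $B_t$ be the time spent by $X^n$ in $\mathcal S_n$ up to time $t$. The Lyons--Zheng decomposition \cite[Section 5.7]{FOT} states that, under the stationary measure $\mathbf P_{m_n}$,
\begin{align*}
Y^n_t-Y^n_0=\tfrac12\,(Z_t-Z_t\circ\mathsf r_t).
\end{align*}
Here $\mathsf r_t$ is the time reversal of $[0,t]$, and $Z$ is a continuous martingale with total quadratic variation $2\int_0^t|\nabla\pi_n|^2(X^n_s)\,ds\le CB_t$. Time reversal preserves both $\mathbf P_{m_n}$ and $B_t$. Stop $Z$ when $B$ exceeds $\beta$. The Burkholder--Davis--Gundy inequality gives
\begin{align*}
\E_{m_n}\big[|Y^n_t-Y^n_0|^4;\ B_t\le\beta\big]\le C\,\E_{m_n}\big[(B_t\wedge\beta)^2\big]\le C\beta\,t\,|\mathcal S_n| .
\end{align*}
The volumes $|\mathcal S_n|$ are bounded, even if $|\Omega_n|\to\infty$. By stationarity and $\mu\le Cm_n$,
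\begin{align}\label{LZ}
\E_\mu\big[|Y^n_t-Y^n_s|^4;\ B_t-B_s\le\beta\big]\le C\beta\,(t-s).
\end{align}
The choice $\beta=t-s$ gives Kolmogorov's tightness criterion. Let $Y$ be a subsequential limit. It takes values in $\bar\Omega$.

({\it Behaviour on the boundary}) Fix $s<t$. With $K_\delta$ as in the proof of Theorem \ref{thm:nec}, take $\psi\in C_c(\Omega)$ such that $\mathbf 1_{K_\delta}\le\psi\le1$. Then
\begin{align*}
B_t-B_s\le\int_s^t\psi(Y^n_\tau)\,d\tau+\int_s^t\mathbf 1_{\mathcal S_n\setminus K_\delta}(X^n_\tau)\,d\tau ,
\end{align*}
and the last term has mean at most $C(\delta+o(1))$. For $a>0$, the set of paths with $|Y_t-Y_s|>a$ and $\int_s^t\psi(Y_\tau)\,d\tau<\beta$ is open. Hence \eqref{LZ} and Markov's inequality give
\begin{align*}
\mathbf P\big(|Y_t-Y_s|>a,\ Y([s,t])\subset\partial\Omega\big)\le C\beta a^{-4}+C\delta/\beta .
\end{align*}
Let $\delta\to0$ and then $\beta\to0$. Taking all rational $s,t,a$, we conclude that $Y$ has property \eqref{const} almost surely.

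({\it Behaviour in the interior}) Let $f_1,\dots,f_m\in C_c(\Omega)$. For large $n$ we have $f_i(Y^n)=f_i(X^n)$. By the Markov property, $X^n$ satisfies \eqref{multi} with $R^{\Omega_n}$ in place of $\bar R$. Integrate this identity against $\mu$ and use \eqref{strong}. Uniqueness of Laplace transforms and continuity of paths give
\begin{align}\label{fdd}
\E\prod_if_i(Y_{t_i})=\E_\mu\prod_if_i(\bar X_{t_i}),\qquad0\le t_1<\dots<t_m .
\end{align}
The constants and $C_c(\Omega)$ span a dense set of continuous functions on the space obtained from $\bar\Omega$ by collapsing $\partial\Omega$ to a point. By \eqref{fdd}, the images of $Y$ and $\bar X$ in this space have the same law.

A continuous path $\omega$ which starts in $\Omega$ and satisfies \eqref{const} is a measurable function of its image. Indeed, $\omega_t$ is the limit of $\omega_q$ as $q$ tends to the supremum of $\{q\in\mathbb Q\cap[0,t]:\omega_q\in\Omega\}$ within this set. Therefore $Y$ and $\bar X$ have the same law.
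\end{proof}

\section{Main results on the NLBVP: the attainable symbols}

\subsection{Domains of $\R^d$}

\begin{theorem}\label{thm:suff}
Suppose that $\R^d\setminus\bar\Omega$ is connected. There is $\vartheta_\Omega>0$ with the following property. Let $\Phi$ be a complete Bernstein function with $\M_\Phi(r)\le\vartheta_\Omega\vv(r)$ for all $r>0$. Then:
\begin{itemize}
\item[i)] $\Phi$ is attained by bounded Lipschitz domains $\Omega_n\supset\Omega$;
\item[ii)] if $X^n$ is reflecting Brownian motion on $\bar\Omega_n$ with initial law $\mu$, its last position in $\bar\Omega$,
\begin{align*}
t\mapsto X^n\circ\sup\{s\le t:X^n_s\in\bar\Omega\},
\end{align*}
converges in law in the Skorokhod space to $\bar X$ with initial law $\mu$.
\end{itemize}
If $\Omega$ is convex, the same conclusions hold whenever $\M_\Phi(r)\le r/e$ for all $r>0$.

Consequently, a symbol $\Phi$ has an attainable positive multiple if and only if it is a complete Bernstein function and
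\begin{align*}
\sup_{r>0}\frac{\M_\Phi(r)}{r+r^d}<\infty .
\end{align*}
\end{theorem}
\begin{proof}
Take $\jj(y)=j_0(1+y)^{d-1}$ from Lemma \ref{lem:lines}. Since $\vv(r)\le C(r+r^d)$, we can choose $\vartheta_\Omega$ so that $\vartheta_\Omega\vv(r)\le(r/e)\jj(r/e)$. For the assertion on convex domains take $\jj=1$. Lemma \ref{lem:pack} gives $\Phi\in\mathcal C(\jj)$, and Lemma \ref{lem:channels} gives \textit{i)}.

When $X^n$ is in a channel over $Q$, its last position in $\bar\Omega$ lies in $Q$. So the process in \textit{ii)} differs from $\pi_n(X^n)$ by at most the mesh, and Lemma \ref{lem:paths} gives \textit{ii)}. The final assertion follows from Theorem \ref{thm:nec} and $\M_{t\Phi}=t\M_\Phi$.
\end{proof}

\begin{theorem}\label{thm:frac}
Suppose that $\R^d\setminus\bar\Omega$ is connected. Let $\Phi(\lambda)=(c+\eta\lambda^\alpha)/\sigma$ be the symbol of \eqref{NLBVP}, with $\alpha\in(0,1]$, $c\ge0$ and $\eta,\sigma>0$.
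\begin{itemize}
\item[i)] If $\alpha>1/2$, or if $c>0$ and $d=2$, then $\Phi$ is not attainable.
\item[ii)] In all other cases, $\Phi$ is attainable for all sufficiently large $\sigma$, and is not attainable for sufficiently small $\sigma$.
\item[iii)] If $\alpha=1/2$, $c=0$ and $\Omega$ is convex, then $\Phi$ is attainable if and only if $\eta\le\sigma$.
\item[iv)] If $\alpha=1/2$ and $\Omega$ is a ball of radius $R$ in $\R^3$, then $\Phi$ is attainable if and only if $\eta\le\sigma$ and $c^2R^2\le\eta\sigma$.
\end{itemize}
\end{theorem}
\begin{proof}
\textit{i)} If $\alpha>1/2$, then $\M_\Phi(r)/r\to\infty$ as $r\to0$. This follows from Lemma \ref{lem:power}\,\textit{ii)} for $\alpha<1$, and from $\M_\Phi\ge b$ for $\alpha=1$. If $\alpha\le1/2$, $c>0$ and $d=2$, then $\M_\Phi(r)/\vv(r)\to\infty$ as $r\to\infty$, by Lemma \ref{lem:power}\,\textit{iii)}. In both cases \eqref{nec} fails.

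\textit{ii)} For $\alpha\le1/2$ we have $1\le2-2\alpha\le d$. If also $d\ge3$, then $1\le2+2\alpha\le d$. By Lemma \ref{lem:power}\,\textit{ii)}, the supremum of $\M_\Phi/\vv$ equals $C/\sigma$ with $0<C<\infty$. Apply Theorems \ref{thm:nec} and \ref{thm:suff}.

\textit{iii), iv)} Put $a(y)=(\eta+cy)^2/(\eta\sigma)$. By Lemma \ref{lem:power}\,\textit{i)}, $\M_\Phi(r)=\int_0^ra$. Letting $r\to0$ in \eqref{nec} gives $\eta\le\sigma$. For the ball, $\vv(r)=\int_0^r(1+y/R)^2dy$, and letting $r\to\infty$ gives $c^2R^2\le\eta\sigma$.

Conversely, these inequalities imply $a\le\jj$, with $\jj=1$ in \textit{iii)} and $\jj(y)=(1+y/R)^2$ in \textit{iv)}. The minimizer for $a|_{[0,\ell]}$ has the form
\begin{align*}
u(y)=\frac{e^{-\sqrt\lambda y}+C_\ell\sinh(\sqrt\lambda y)}{1+cy/\eta}.
\end{align*}
The condition $u'(\ell)=0$ gives $C_\ell\to0$ as $\ell\to\infty$. Thus $\Phi[a|_{[0,\ell]}](\lambda)=-a(0)u'(0)\to\Phi(\lambda)$. So $\Phi\in\mathcal C(\jj)$, and Lemma \ref{lem:channels} applies.
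\end{proof}

\subsection{Thin domains of $\R^{d+1}$}

Both \eqref{nec} and \eqref{vol} express a lack of room. With one more dimension the body can be made thin. Cavities of small diameter can then have a large volume relative to it.

\begin{theorem}\label{thm:film}
Let $\Phi$ be any complete Bernstein function, for instance $(c+\eta\lambda^\alpha)/\sigma$ with $\alpha\in(0,1]$. There are bounded Lipschitz domains $\Omega_n\subset\R^{d+1}$ and numbers $\epsilon_n\to0$ such that:
\begin{itemize}
\item[i)] $\Omega_n\supset\Omega\times(0,\epsilon_n)$, and $\bar\Omega_n\to\bar\Omega\times\{0\}$ in the Hausdorff distance;
\item[ii)] reflecting Brownian motion on $\bar\Omega_n$, started from the product of $\mu$ and the uniform law on $(0,\epsilon_n)$, converges in law in $C([0,\infty),\R^{d+1})$ to $(\bar X,0)$, where $\bar X$ has initial law $\mu$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $b\lambda=\lim_{k\to\infty}bk^2\lambda/(\lambda+k^2)$, and we may add $\varepsilon\sqrt\lambda$ with $\varepsilon\to0$. Hence $\Phi$ is a limit of symbols to which Lemma \ref{lem:profile} applies. By that lemma and Lemma \ref{lem:compress}\,\textit{ii)} with large $t$, it is a limit of symbols $\Phi[a]$, where $a$ is smooth and positive on $[0,\ell]$ and $\ell\to0$. By Lemma \ref{lem:compress}\,\textit{i)}, we may change each $a$ near the origin so that $a(0)=1$.

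Fix one such profile. Use the collar coordinates $F(x,y)=x+y{\bf n}(x)$, $0\le y\le\ell$, with Jacobian $J$. Take disjoint closed coordinate cubes $Q$ of side $\epsilon$ which fill $\partial\Omega$ in measure as $\epsilon\to0$. Let $O_\epsilon$ be the union of $\Omega\times(0,\epsilon)$ and the images of the maps
\begin{align*}
\Xi(x,\xi,y)=\Big(F(x,y),\ \epsilon\xi\,\frac{a(y)}{J(x,y)}\Big),\qquad x\in\operatorname{int}Q,\quad0<\xi<1,\quad0\le y<\ell .
\end{align*}
This is a bounded Lipschitz domain. We give it the measure $\epsilon^{-1}dz$, which changes neither the resolvent nor the process. For this measure the Jacobian of $\Xi$ is exactly $a(y)$. Also $|\partial_y\Xi|=1+O(\epsilon)$.

For $w\in H^1(O_\epsilon)$, let $\bar w\in H^1(\Omega)$ be its average over the last variable in $\Omega\times(0,\epsilon)$. Integration along the lines $y\mapsto\Xi(x,\xi,y)$ and Jensen's inequality give
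\begin{align*}
\epsilon^{-1}\En^{O_\epsilon}_\lambda(w)\ge\En^\Omega_\lambda(\bar w)+(1-O(\epsilon))\,\Phi[a](\lambda)\sum_Q\int_Q\bar w^2\,dm_\partial .
\end{align*}
Conversely, let $w\in C^\infty(\R^d)$, and let $u$ be the minimizer for $\Phi[a](\lambda)$. Define $\pi$ by \eqref{pi}, ignoring the last variable. Consider the function equal to $w$ on $\Omega\times(0,\epsilon)$ and to $(w\circ\pi)u(y)$ in the channels. Its normalized energy tends to $\En^\Omega_\lambda(w)+\Phi[a](\lambda)\int_{\partial\Omega}w^2dm_\partial$.

Let $f\in L^2(\Omega)$, regarded as a function on $\Omega\times(0,\epsilon)$. As in Lemma \ref{lem:channels}, the two bounds show that the average of $R^{O_\epsilon}_\lambda f$ converges in $L^2(\Omega)$ to the solution of \eqref{form} with symbol $\Phi[a]$. By Poincar\'e's inequality in the last variable, $R^{O_\epsilon}_\lambda f$ differs from its average by $O(\epsilon)$ in $L^2(\Omega\times(0,\epsilon),\epsilon^{-1}dz)$.

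Now take a diagonal sequence $(a_n,\epsilon_n)$, and let $\Omega_n$ be the corresponding domains. We can require that $\ell_n\to0$, that $\epsilon_n\max a_n\to0$, and that $a_n\le2$ on $[0,\diam Q]$ for all cubes. The first two conditions give \textit{i)}, and also $\sup_z|z-(\pi_n(z),0)|\to0$. The third ensures that the parts $y\le\diam Q$ of the channels have normalized volume tending to zero. We also have \eqref{strong} for the symbol $\Phi$, in $L^2(\Omega\times(0,\epsilon_n),\epsilon_n^{-1}dz)$.

Together with the uniform bound on $\nabla\pi_n$, these are the facts used in the proof of Lemma \ref{lem:paths}. That proof, with $m_n=\epsilon_n^{-1}dz$ and $K_\delta\times(0,\epsilon_n)$ in place of $K_\delta$, shows that $\pi_n(X^n)$ converges in law to $\bar X$. This gives \textit{ii)}.
\end{proof}

\section{Conclusions}

The conjecture of \cite{Dov} connects the fractional order with the trap property of a nearby domain. In the sense of Definition \ref{def:att}, the relevant quantity turns out to be the volume available at each distance from $\Omega$. The order $\alpha$ requires a volume of order $r^{2-2\alpha}$ within distance $r$. At large distances this excludes all domains of bounded volume. At small distances it excludes $\alpha>1/2$. Up to a constant factor in the symbol, volume is the only obstruction for a complete Bernstein function. When an extra dimension removes it, $\bar X$ does describe reflecting Brownian motion in domains close to $\Omega$, for every $\alpha\in(0,1]$.

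We have characterized the cone generated by the attainable symbols, but not the attainable set itself. For convex domains the gap is explicit. The bound $\M_\Phi(r)\le r/e$ is sufficient for attainability on all smooth bounded convex domains, and \eqref{nec} on large balls shows that $\M_\Phi(r)\le r$ is necessary for it. For $\alpha<1/2$, the exact range of the ratio $\eta/\sigma$ remains open, even for a ball.

\end{document}
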